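\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\Fix}{Fix}
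\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Longer cycles of a Markoff automorphism over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\in\Out(\F_2)$ be pseudo-Anosov with dilatation $\lambda$. Cerbu, Gunther, Magee and Peilen proved that $g$ has an orbit of length at least $\log p/\log\lambda+O_g(1)$ on the $\FF_p$-points of each surface
\[
\X_\kappa:\ x^2+y^2+z^2=xyz+2+\kappa .
\]
We multiply this bound by $2$, for every finite field and every $\kappa$, and make the error term absolute. This is the limit of counting periodic points over $\overline{\FF}_p$. We then pass this limit. For almost all $p$ and almost all $\kappa$ the factor becomes $5/2-\epsilon$, and $3-\epsilon$ if $g$ is ambiguous. For reciprocal $g$ it becomes $4-\epsilon$ on Markoff's surface, for almost all $p\equiv\pm1\pmod 8$. The main step is to bound the genus of the curves of periodic points, and the number of components of their reductions on average over $p$.
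\end{abstract}

\maketitle

\section{Introduction}

Consider the family of cubic surfaces
\[
\X_\kappa:\ x^2+y^2+z^2=xyz+2+\kappa .
\]
The member $\X_{-2}$ is Markoff's surface and $\X_2$ is Cayley's cubic. If $x,y,z$ are the traces of $A,B,AB\in\SL_2$, then $\kappa$ is the trace of the commutator of $A$ and $B$. Hence the outer automorphism group $\Out(\F_2)\cong\GL_2(\Z)$ of the free group of rank two acts on $\A^3$ by polynomial automorphisms over $\Z$, preserving every $\X_\kappa$; see \cite{Goldman}. The matrix $-1$ acts trivially. An element $g$ is \emph{pseudo-Anosov} (p-A.) if its spectral radius $\lambda$ exceeds $1$, in which case $\lambda\ge(1+\sqrt5)/2$. This paper is about the lengths of the orbits of such an element on $\X_\kappa(\FF_p)$.

For a general self-map of a variety and a point with infinite orbit, Silverman \cite{Silverman} used heights to obtain orbits of length $(\log p)^{1-\epsilon}$ modulo most primes. Akbary and Ghioca \cite{AG} sharpened this estimate. For the surfaces $\X_\kappa$ the best bound we know of is the following.

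\begin{thm}[{Cerbu--Gunther--Magee--Peilen \cite[Theorem 1.5]{CGMP}}]\label{thm:CGMP}
If $g$ is p-A.\ and $\kappa\in\Z$, then the longest orbit of $g$ on $\X_\kappa(\FF_p)$ has length at least $\log p/\log\lambda+O_g(1)$.
\end{thm}

The proof in \cite{CGMP} shows that $g^n$ has $O_g(p\lambda^n)$ fixed points. Our first result removes the factor $p$ and the dependence on $g$.

\begin{thm}\label{thm:all}
Let $g$ be p-A., let $q\ge5$ be a prime power and let $\kappa\in\FF_q$. For every $m\geq1$, at most $10\lambda^m$ points of $\X_\kappa(\FF_q)$ lie on orbits of length at most $m$. In particular, $g$ has an orbit on $\X_\kappa(\FF_q)$ of length at least
\[
\frac{2\log(q-4)}{\log\lambda}-5 .
\]
\end{thm}

Over $\C$, Iwasaki and Uehara \cite{IU} found exactly $\lambda^n+\lambda^{-n}+4$ points of period $n$ for the Painlev\'e VI monodromy maps on smooth cubic surfaces of this type. General results on reduction modulo primes \cite{DOSS} transfer such counts to all $p$ only when $n$ is of order $\log\log p$, so we work over $\Z[\kappa]$ from the start.

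The order of magnitude $\lambda^m$ is attained over $\overline{\FF}_p$ (Lemma \ref{lem:cayley}). To improve the factor $2$, one must therefore show that most periodic points are not defined over $\FF_p$. Our main theorem does this for most $p$ and $\kappa$. Its second part uses the terminology of Sarnak \cite{Sarnak}.

\begin{defn}
A p-A.\ element $g\in\SL_2(\Z)$ is \emph{ambiguous} if $aga^{-1}=g^{-1}$ in $\PGL_2(\Z)$ for some $a$ of determinant $-1$. It is \emph{reciprocal} if this holds for some $a$ of determinant $1$.
\end{defn}

\begin{thm}\label{thm:most}
Let $g$ be p-A.\ and $0<\epsilon<1$. There is a set of primes, with $O(X^{3/4})$ elements up to $X$, such that the following hold for every $p$ outside this set and all but $O(p^{1-\epsilon/10})$ values $\kappa\in\FF_p$.
\begin{enumerate}
\item All but $O(p^{2-\epsilon/10})$ points of $\X_\kappa(\FF_p)$ lie on orbits of length greater than
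\[
\Big(\frac52-\epsilon\Big)\frac{\log p}{\log\lambda}.
\]
\item If $g$ is ambiguous, it has an orbit on $\X_\kappa(\FF_p)$ of length greater than
\[
(3-\epsilon)\frac{\log p}{\log\lambda}.
\]
\end{enumerate}
The implied constants depend only on $g$ and $\epsilon$.
\end{thm}

For reciprocal elements we also pass the factor $2$ on Markoff's surface itself.

\begin{thm}\label{thm:reciprocal}
Let $g$ be reciprocal and $0<\epsilon<1$. For all but $O_g(X^{1-\epsilon/4})$ of the primes $p\le X$ with $p\equiv\pm1\pmod8$, each of $g,g^2,g^4,g^8,\dots$ has an orbit on $\X_{-2}(\FF_p)$ of length greater than
\[
(4-\epsilon)\frac{\log p}{\log\lambda},
\]
where $\lambda$ is the spectral radius of $g$.
\end{thm}

For $g^{2^r}$ this is $2^r(4-\epsilon)$ times the bound of Theorem \ref{thm:CGMP}.

All of these bounds are logarithmic. It is conjectured in \cite[Conjecture 1.10]{CGMP} that the longest orbit on Markoff's surface has order $p$ for ambiguous $g$ and order $p^2$ otherwise. We do not prove this, nor any bound growing faster than $\log p$. For statements that cover every $\kappa$ and every $p$, however, little room is left. Theorem \ref{thm:all} says that the length $L$ of the longest orbit satisfies $\lambda^L\gg p^2$ uniformly in $g$ and $\kappa$, and in this form the exponent cannot be raised above $3$ (Remark \ref{rem:three}).

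We now describe the proofs. From \cite{CGMP} we take the idea of deforming the Cayley cubic, and the use of the degree in $x$ and $z$. The new algebraic input is that the coordinate ring of the fixed locus of $g^n$ in $\A^3$, whose rank over $\Z[\kappa]$ is about $\lambda^n$, is spanned by products of only $O(n)$ functions with bounded poles. It follows that this locus has total genus $O(n\lambda^n)$. By Weil's bound it then has $O(n\lambda^n\sqrt p)$ points over $\FF_p$, plus about $p$ for each component. Comparison with $p^3$ gives the factor $5/2$, provided there are few components modulo $p$. We prove this on average over $p$ with an interpolation determinant, in the spirit of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}.

The fixed curves are closely related to character varieties of punctured torus bundles. Baker and Petersen \cite{BaP} computed the genus of the canonical component for bundles of tunnel number one, and Ueki \cite{Ueki} uses the $\FF_p$-points of the fixed curves to tell bundles apart. For the role of reversing involutions over finite fields, see Roberts and Vivaldi \cite{RV}.

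Unless stated otherwise, implied constants may depend on $g$ and $\epsilon$, and on nothing else.

\section{Lower bound for every $\kappa$}

\subsection{Algebraic setup}

Let $R=\Z[x,y,z]$. We regard $\kappa=x^2+y^2+z^2-xyz-2$ as an element of $R$ and put $s=\kappa-2$. By Fricke's theorem, the trace of each word in $\F_2$ is an element of $R$. By Nielsen's theorem, each primitive $v\in\Z^2$ is the image of exactly one conjugacy class of primitive elements $w\in\F_2$. For $j\ge1$ let $\theta_{jv}\in R$ be the trace of $w^j$, and let $\theta_0=1$. Then
\[
\theta_{(1,0)}=x,\qquad\theta_{(0,1)}=y,\qquad\theta_{(1,1)}=z,\qquad\theta_{(1,-1)}=xy-z,
\]
and $\theta_{-v}=\theta_v$. An element $h\in\GL_2(\Z)$ acts on $R$ by $h\theta_v=\theta_{hv}$, and on points by $\theta_v(hP)=\theta_{h^{-1}v}(P)$.

Let $\T=\mathbb{G}_m^2$, with characters $t\mapsto t^v$ and action $(ht)^v=t^{h^{-1}v}$. Restriction to diagonal representations gives an equivariant homomorphism
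\[
\iota:R\to\Z[\T],\qquad\iota(\theta_v)=t^v+t^{-v}\quad(v\ne0).
\]
Its kernel is $sR$, and its image is the ring of Laurent polynomials invariant under $t\mapsto t^{-1}$. Thus $\X_2$ is the quotient of $\T$ by inversion; compare \cite[Section 3.3]{CGMP}.

The next lemma is a form of the product-to-sum formula of Frohman and Gelca \cite{FG}. See \cite{WW} for the correction terms on the punctured torus.

\begin{lem}\label{lem:product}
The $\theta_v$, for $v\in\Z^2/\pm1$, form a basis of $R$ over $\Z[\kappa]$. If $u,v$ are linearly independent, then $\theta_u\theta_v-\theta_{u+v}-\theta_{u-v}$ is a $\Z[\kappa]$-combination of the $\theta_w$ with $w=c_1u+c_2v$ and $|c_1|,|c_2|<1$.
\end{lem}

\begin{proof}
A nontrivial relation could be divided by the largest power of $s$ dividing its coefficients, and applying $\iota$ would give a contradiction. So the $\theta_v$ are independent.

Let $\deg$ denote the total degree in $x$ and $z$. We claim that $\deg\theta_v\le|v_1|$. The identity
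\[
\theta_{u+u'}=\theta_u\theta_{u'}-\theta_{u-u'}
\]
holds for the standard basis $u,u'$ of $\Z^2$, and hence for every basis. Taking $u'=(0,\pm1)$ gives the claim for $|v_1|=1$. A primitive $v$ with $v_1\ge2$ is the sum of a basis $u,u'$ with $u_1,u_1'>0$, so the claim follows for primitive $v$ by induction. Finally, $\theta_{jv}$ is a polynomial of degree $j$ in $\theta_v$.

Suppose $\deg\phi\le j$. Then $\iota(\phi)=\iota(\psi)$ for an integer combination $\psi$ of the $\theta_w$ with $|w_1|\le j$. Hence $\phi=\psi+s\phi'$ with $\deg\phi'\le j-2$. By induction, $\phi$ is a $\Z[\kappa]$-combination of the $\theta_w$ with $|w_1|\le j$. In particular the $\theta_w$ span $R$.

The element $\theta_u\theta_v-\theta_{u+v}-\theta_{u-v}$ is killed by $\iota$, so it equals $s\phi'$ with $\deg\phi'\le|u_1|+|v_1|-2$. Every $\theta_w$ occurring in it therefore has $|w_1|<|u_1|+|v_1|$. By equivariance, $|\ell(w)|<|\ell(u)|+|\ell(v)|$ for every primitive integral linear form $\ell$. Now take $\ell$ vanishing on $v$, and then $\ell$ vanishing on $u$.
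\end{proof}

\subsection{The coordinate ring of the fixed locus}

Fix a p-A.\ element $g$. Choose real linear eigenforms $\alpha,\beta$ of $g$ with
\[
|\alpha(gv)|=\lambda|\alpha(v)|,\qquad|\beta(gv)|=\lambda^{-1}|\beta(v)|.
\]
Neither vanishes at a nonzero lattice vector. Their signs divide $\Z^2-\{0\}$ into four \emph{quadrants}, each preserved by $g^2$. The norm $\|v\|=|\alpha(v)|+|\beta(v)|$ is additive on each quadrant.

By Lemma \ref{lem:product}, or by the identities for Chebyshev polynomials when $u$ and $v$ are parallel, $\theta_u\theta_v$ involves only $\theta_w$ with $\|w\|\le\|u\|+\|v\|$. If $u$ and $v$ lie in the same quadrant, then moreover
\begin{equation}\label{eq:leading}
\theta_u\theta_v\in\theta_{u+v}+\sum_{\|w\|<\|u+v\|}\Z[\kappa]\,\theta_w .
\end{equation}
We combine this with a greedy expansion of Ostrowski type.

\begin{lem}\label{lem:short}
There is a finite union $E\subset\Z^2$ of $g$-orbits such that every $\theta_v$ is a $\Z[\kappa]$-combination of products of $O(\log(2+\|v\|))$ functions $\theta_u$ with $u\in E$.
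\end{lem}

\begin{proof}
The function $Q=|\alpha\beta|$ is $g$-invariant. Choose a base vector in each quadrant, let $Q_0$ be the largest value of $Q$ on these four vectors, and put
\[
E=\{u\ne0: Q(u)\le2\lambda^2Q_0\}.
\]
Each orbit in $E$ contains a vector with $\lambda^{-1}\le|\alpha/\beta|\le\lambda$, so there are finitely many orbits.

Let $v\notin E$ be nonzero. The $g^2$-orbit of the base vector in the quadrant of $v$ contains a vector $u$ with
\[
\frac{|\alpha(v)|}{2\lambda^2}<|\alpha(u)|\le\frac{|\alpha(v)|}{2}.
\]
Then $|\beta(u)|<2\lambda^2Q_0/|\alpha(v)|<|\beta(v)|$. So $v-u$ lies in the same quadrant, and $Q(v-u)\le(1-\frac1{2\lambda^2})Q(v)$. By repeating this step, we write any nonzero $v$ as a sum of $O(\log(2+\|v\|))$ vectors $u_i\in E$ from its own quadrant. By \eqref{eq:leading}, $\theta_v-\prod_i\theta_{u_i}$ involves only $\theta_w$ with $\|w\|<\|v\|$. The lemma follows by induction on $\|v\|$.
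\end{proof}

Let $\Fix(g^n)\subset\A^3_\Z$ be the fixed scheme of $g^n$. Its coordinate ring is $R_n=R/(g^n\phi-\phi:\phi\in R)$.

\begin{prop}\label{prop:span}
The ring $R_n$ is spanned over $\Z[\kappa]$ by a finite set $\M_n$ of products, each of $O(n)$ functions $\theta_u$ with $u\in E$. In particular, $\Fix(g^n)$ is finite over $\Spec\Z[\kappa]$.
\end{prop}

\begin{proof}
Call $v$ \emph{redundant} if $\theta_v$ is equal in $R_n$ to a $\Z[\kappa]$-combination of $\theta_w$ with $\|w\|<\|v\|$. The remaining $\theta_v$ span $R_n$. If $|\alpha(v)|>\lambda^n|\beta(v)|$, then $\|g^{-n}v\|<\|v\|$, so $v$ is redundant. If $u$ is redundant and $v-u$ lies in the quadrant of $u$, then $v$ is redundant by \eqref{eq:leading}.

By applying a power of $g^2$ to a base vector, we find in each quadrant a vector $u$ with $|\alpha(u)|>\lambda^n|\beta(u)|$ and $\|u\|\ll\lambda^{n/2}$. Suppose that $v$ lies in this quadrant, is not redundant, and has $|\alpha(v)|>|\alpha(u)|$. Then
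\[
|\beta(v)|\ge\lambda^{-n}|\alpha(v)|>|\beta(u)|,
\]
so $v-u$ lies in the quadrant of $u$, a contradiction. Hence $|\alpha(v)|\ll\lambda^{n/2}$ whenever $v$ is not redundant. By symmetry the same holds for $\beta$. Now apply Lemma \ref{lem:short}.
\end{proof}

Let $C$ be an irreducible curve in $\Fix(g^n)$ over an algebraically closed field $k$. It is finite over the $\kappa$-line. We write $H_C$ for the polar divisor of $\kappa$ on the smooth projective model of $C$, and call $\deg H_C=[k(C):k(\kappa)]$ the \emph{degree} of $C$. The degree of a union of such curves is the sum of their degrees. We write $\mathcal L(\cdot)$ for Riemann--Roch spaces.

\begin{lem}\label{lem:poles}
There is a positive integer $B=B_n=O(n)$, independent of $k$ and $C$, such that every element of $\M_n$ restricts to an element of $\mathcal L(BH_C)$.
\end{lem}

\begin{proof}
Let $u$ run over representatives of the $g$-orbits in $E$. The power $\theta_u^j$ involves only $\theta_w$ with $\|w\|\le j\|u\|$. By Lemma \ref{lem:short}, we can fix $j$ so large that each $\theta_u^j$ is a $\Z[\kappa]$-combination of products of fewer than $j$ functions $\theta_{u'}$ with $u'\in E$. Let $c$ bound the degrees in $\kappa$ of the coefficients. Applying powers of $g$ gives such an identity, with the same $j$ and $c$, for every $u\in E$.

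Let $|\cdot|$ be the absolute value on $k(C)$ at a pole of $\kappa$. Since $g^n$ is the identity on $C$, the $\theta_u$ with $u\in E$ restrict to finitely many functions on $C$. Let $\rho$ be the largest of their absolute values. If $\rho>1$, the identities give $\rho^j\le|\kappa|^c\rho^{j-1}$. So $\rho\le|\kappa|^c$ in any case. The elements of $\M_n$ have $O(n)$ factors and have no poles where $\kappa$ is finite, so the lemma follows.
\end{proof}

\subsection{Fixed points on the Cayley cubic}

In odd characteristic the critical points of $\kappa:\A^3\to\A^1$ are the origin, which lies on $\X_{-2}$, and the four images of $\T[2]$, which lie on $\X_2$. In characteristic $2$ they form the three coordinate axes. In all cases $\X_\kappa$ has at most four singular points.

Let $f$ be p-A., and let $P$ be a fixed point of $f$ that is not critical. Choose two of the coordinates, say $x_1,x_2$, so that $(\kappa,x_1,x_2):\A^3_\Z\to\A^3_\Z$ is \'etale at $P$. The diagonal of an \'etale map is open and $f$ preserves $\kappa$. So near $P$, the scheme $\Fix(f)$ is defined by the two equations
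\begin{equation}\label{eq:two}
x_1\circ f=x_1,\qquad x_2\circ f=x_2 .
\end{equation}
Put $M(f)=2|\det(f-1)\det(f+1)|$.

\begin{lem}\label{lem:cayley}
Let $k$ be algebraically closed, with $M(f)\ne0$ in $k$. Then $f$ has exactly $|\tr f|$ fixed points on $\X_2(k)$, and they are images of points of $\T[M(f)]$. The scheme $\Fix(f)\cap\X_2$ has length $1$ at those which are smooth points of $\X_2$, and length at most $2$ at the others.
\end{lem}

\begin{proof}
The fixed points are the images of the two groups $\{t:ft=t^{\pm1}\}$, which have orders $|\det(f\mp1)|$. The intersection of these groups is the set of points of their union that are fixed by inversion. So the number of images is
\[
\tfrac12\big(|\det(f-1)|+|\det(f+1)|\big)=|\tr f|.
\]

The eigenvalues $\mu,\mu'\in k$ of $f$ on the cotangent space of $\T$ are different from $\pm1$. The map $\T\to\X_2$ is \'etale outside $\T[2]$. So at a smooth fixed point the derivative of $f$ on $\X_2$ has eigenvalues $\pm\mu,\pm\mu'$, and the length is $1$.

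At a singular fixed point, the completed local ring of $\X_2$ is $k[[\xi^2,\xi\eta,\eta^2]]$, where $\xi,\eta$ are local coordinates on $\T$ that are odd under inversion. Let $\mathfrak m$ be its maximal ideal and $I$ the ideal of the fixed scheme. The eigenvalues of $f$ on $\mathfrak m/\mathfrak m^2$ are $\mu^2$, $\det f$ and $\mu'^2$. If $\det f=-1$, then $I=\mathfrak m$. If $\det f=1$, then $\mu\ne\mu'$, and we may take $\xi,\eta$ to be eigenvectors to first order. Then $\xi^2,\eta^2\in I+\mathfrak m^2$, so
\[
\mathfrak m^2=(\xi^2,\eta^2)\mathfrak m\subset I+\mathfrak m^3 .
\]
By Nakayama's lemma $\mathfrak m^2\subset I$, and the quotient by $I$ is spanned by $1$ and $\xi\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

\begin{prop}\label{prop:count}
If $f$ is p-A., $k$ is any field and $\kappa\in k$, then $f$ has at most $|\tr f|+8$ fixed points on $\X_\kappa(k)$.
\end{prop}

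\begin{proof}
By Proposition \ref{prop:span}, the coordinate ring of $\Fix(f)$ is a finite $\Z[\kappa]$-module. Its rank is at most the dimension of its fiber at $\kappa=2$ over $\C$. By Lemma \ref{lem:cayley}, this is at most $|\tr f|+4$. So the irreducible components of $\Fix(f)$ that dominate $\Spec\Z[\kappa]$ have degrees adding up to at most $|\tr f|+4$.

Such a component, of degree $D$, has at most $D$ points in any geometric fiber. Indeed, on this component $\tau_1x+\tau_2y+\tau_3z$ satisfies a monic equation of degree at most $D$ over the normal ring $\Z[\kappa,\tau_1,\tau_2,\tau_3]$, where the $\tau_i$ are indeterminates. Distinct points of a fiber give distinct roots.

By \eqref{eq:two}, a component of $\Fix(f)$ through a smooth point of $\X_\kappa(k)$ has codimension at most $2$ in $\A^3_\Z$. It thus has dimension at least $2$, and being finite over $\Spec\Z[\kappa]$, it is dominant. So at most $|\tr f|+4$ smooth points are fixed. There are at most four singular points.
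\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We have $|\tr g^n|\le\lambda^n+1$ and $\lambda\ge(1+\sqrt5)/2$. By Proposition \ref{prop:count}, the number of points on orbits of length at most $m$ is at most
\[
\sum_{n\le m}(\lambda^n+9)\le3\lambda^m+7\lambda^m=10\lambda^m .
\]
For each $x\in\FF_q$ with $x^2\ne4$ and $x^2\ne\kappa+2$, the equation of $\X_\kappa$ defines a nondegenerate conic in $y,z$ with $q\pm1$ points. Hence $|\X_\kappa(\FF_q)|\ge(q-4)^2$, and the length $L$ of the longest orbit satisfies $10\lambda^L\ge(q-4)^2$. Finally, $\log10<5\log\lambda$.
\end{proof}

\begin{rem}\label{rem:three}
Let $h\in\SL_2(\Z)$ have trace equal to an odd prime $p$. By the Cayley--Hamilton theorem, $h^3\equiv-1\pmod{p-1}$ and $h^3\equiv1\pmod{p+1}$. Every point of $\X_2(\FF_p)$ is the image of some $t$ with $t^p=t^{\pm1}$, so $h^3$ acts trivially on $\X_2(\FF_p)$. The spectral radius of $h$ is less than $p$, so $\lambda^L<p^3$ in this example.

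Now fix $g=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and take $h=g^j$. We see that a factor greater than $3$ in Theorem \ref{thm:CGMP}, valid for all $\kappa$ and $p$, would imply that only finitely many of the Lucas numbers $\tr g^j$ are prime. To our knowledge this is open.
\end{rem}

\section{Lower bound for most $\kappa$}

\subsection{Curves of periodic points}

Suppose that $aga^{-1}=g^{-1}$ in $\PGL_2(\Z)$. Each $ag^n$ exchanges the two eigenlines of $g$, so it has trace zero and is an involution in $\PGL_2(\Z)$. Also
\begin{equation}\label{eq:fold}
ag^{n}=g^{-j}(ag^{e})g^{j}\qquad\text{if }n=2j+e,\quad e\in\{0,1\}.
\end{equation}
An involution of determinant $-1$ is conjugate to $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ or to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The fixed loci of these two in $\A^3$ are the surfaces
\begin{equation}\label{eq:mirrors}
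2z=xy\qquad\text{and}\qquad x=y .
\end{equation}

We prove both parts of Theorem \ref{thm:most} together. In \emph{Case 1}, $g$ is any p-A.\ element and $W_n=\Fix(g^n)$. In \emph{Case 2}, $g$ is ambiguous, $a$ is a fixed reversing element of determinant $-1$, and
\[
W_n=\Fix(a)\cap\Fix(g^n)=\Fix(a)\cap\Fix(ag^n).
\]

Until Section \ref{sec:end} we fix $n$ and write $f=g^n$ and $M=M(f)$. Let $Z$ be the set of smooth points of $\X_2(\overline\Q)$ that lie on $W_n$, and put $d=d_n=|Z|+8$. Let $K$ be the $M$th cyclotomic field and $\OO$ its ring of integers. If $\pp$ is a prime of $\OO$ above $p\nmid M$, then reduction modulo $\pp$ is an equivariant bijection on $\T[M]$. So the fixed points of $f$ on $\X_2(K)$ remain distinct modulo $\pp$, and $Z$ reduces onto the set of smooth points of $\X_2(\overline\FF_p)$ that lie on $W_n$.

\begin{lem}\label{lem:curves}
We have $d\ll\lambda^n$ in Case 1 and $d\ll\lambda^{n/2}$ in Case 2. The following hold over $\overline\Q$, and over $\overline\FF_p$ for $p\nmid M$.
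\begin{enumerate}
\item The set $W_n$ is the union of a curve of degree at most $d$ and at most five points.
\item At each point of $Z$, the scheme $\Fix(f)$ is a smooth curve with local parameter $s$, and its component through that point lies in $W_n$.
\item At most eight of the irreducible curves in $W_n$ pass through a singular point of $\X_2$. Any other one, of degree $D$, contains exactly $D$ points of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
In Case 1 the bound on $d$ follows from Lemma \ref{lem:cayley}. In Case 2, let $t\in\T$ lie over a point of $Z$. By \eqref{eq:fold}, $at=t^{\pm1}$ and $ag^e(g^jt)=(g^jt)^{\pm1}$. Hence $t^v=t^{g^{-j}v'}=1$, where $v,v'$ belong to a finite set of nonzero vectors that does not depend on $n$. The direction of $g^{-j}v'$ tends to an irrational one, so $v$ and $g^{-j}v'$ are independent for large $j$. The number of solutions $t$ is then $|\det(v,g^{-j}v')|\ll\lambda^{n/2}$.

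By Proposition \ref{prop:span}, $\dim W_n\le1$. In Case 1, \eqref{eq:two} shows that an isolated point is one of the five critical points of $\kappa$. In Case 2 there are no isolated points, because $W_n$ is an intersection of two surfaces in $\A^3$. Lemma \ref{lem:cayley} now gives (2).

A reduced curve in $W_n$ is finite and flat over the $\kappa$-line, so its degree is the length of its fiber at $\kappa=2$. The length at one point of this fiber is at least the number of components through that point. So (1) and (3) also follow from Lemma \ref{lem:cayley}.
\end{proof}

Let $r_n(p)$ be the number of absolutely irreducible curves in $W_n$ modulo $p$ that are defined over $\FF_p$.

\begin{lem}\label{lem:genus}
Let $W$ be a reduced curve of degree $D$ in $\Fix(f)$, over an algebraically closed field $k$. The number of singular points of $W$, plus the sum of the geometric genera of its components, is at most $BD$. Consequently, for $p\nmid M$,
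\begin{equation}\label{eq:weil}
|W_n(\FF_p)|\le(p+1)\,r_n(p)+2Bd\sqrt p+5 .
\end{equation}
\end{lem}

\begin{proof}
Let $\delta$ be the codimension of $k[W]$ in its normalization. It is at least the number of singular points. Let $C$ run over the components of $W$, and let $\gamma_C$ be the geometric genus of $C$. For large $j$, the space $\bigoplus_C\mathcal L(jH_C)$ has dimension $jD+\sum_C(1-\gamma_C)$, and its intersection with $k[W]$ has codimension $\delta$ in it.

Choose $D$ elements $m\in\M_n$ that form a basis of $k[W]\otimes_{k[\kappa]}k(\kappa)$. By Lemma \ref{lem:poles}, the intersection contains the $D(j-B+1)$ independent functions $\kappa^im$ with $0\le i\le j-B$. There are at most $D$ components, so $\delta+\sum_C\gamma_C\le BD$.

A smooth $\FF_p$-point of a curve lies on a unique geometric component, which is then defined over $\FF_p$. By Weil's theorem such a component has at most $p+1+2\gamma_C\sqrt p$ smooth rational points. With Lemma \ref{lem:curves}(1), this gives \eqref{eq:weil}.
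\end{proof}

\subsection{The branches at $\kappa=2$}

For $b\in Z$, let $C_b$ be the component of $W_n$ through $b$ in characteristic zero, and let $D_b$ be its degree. Near $b$ it has a parametrization $b(s)\in K[[s]]^3$ with $b(0)=b$ and $\kappa=2+s$. For $\pp\nmid M$, let $C_{b,\pp}$ be the component of $W_n$ over $\overline\FF_p$ through the reduction of $b$, and let $D_{b,\pp}$ be its degree.

Choose the equations \eqref{eq:two} at the reduction of $b$, and add the equation $\kappa=2+s$. By Lemma \ref{lem:cayley}, the Jacobian of this system at $b$ is a unit in the localization $\OO_\pp$. By the formal implicit function theorem, $b(s)\in\OO_\pp[[s]]^3$. Its reduction parametrizes $C_{b,\pp}$.

\begin{lem}\label{lem:same}
If $b,b'\in Z$ and $C_{b,\pp}=C_{b',\pp}$, then $b'\in C_b$.
\end{lem}

\begin{proof}
Choose $\phi\in\OO_\pp[x,y,z]$ that vanishes at $b'$ and takes unit values at all other fixed points of $f$ on $\X_2(K)$. By Proposition \ref{prop:span}, $\phi(b(s))$ is integral over the normal ring $\OO_\pp[s]$. So its monic minimal polynomial $\Phi(\tau,s)$ over $K(s)$ lies in $\OO_\pp[\tau,s]$. The roots of $\Phi(\tau,0)$ are values of $\phi$ on $C_b\cap\X_2$. If $b'\notin C_b$, then $\Phi(0,0)$ is a unit. The reduction of $\Phi(\phi,s)$ then vanishes on $C_{b,\pp}$ but not at the reduction of $b'$, a contradiction.
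\end{proof}

The next proposition will show that $C_{b,\pp}$ is rarely much smaller than $C_b$.

\begin{prop}\label{prop:det}
For $b\in Z$ and integers $1\le\nu\le D_b$, there are nonzero elements $\Delta_{b,\nu}\in\OO$ with the following properties.
\begin{enumerate}
\item Every conjugate of $\Delta_\nu=\prod_{b:\,D_b\ge\nu}\Delta_{b,\nu}$ has absolute value at most $\exp(O(n^2\nu^2d))$.
\item If $\pp\nmid M$ and $4BD_{b,\pp}\le\nu$, then $\ord_\pp\Delta_{b,\nu}\ge\nu/2$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Choice of the determinant.} Let $C$ be one of the curves $C_b$, of degree $D\ge\nu$ and geometric genus $\gamma$. The set $\M_n$ spans its function field over $\overline\Q(\kappa)$, so we can choose $m_1,\dots,m_\nu\in\M_n$ that are linearly independent on $C$. They span a subspace of $\mathcal L(BH_C)$. Let $j_1(P)<\dots<j_\nu(P)$ be the vanishing orders of this linear system at a point $P$ of the smooth model. We are in characteristic zero, so the Pl\"ucker formula \cite[Section 7.5]{EH} gives
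\[
\sum_P\sum_{l=1}^\nu\big(j_l(P)-l+1\big)=\nu BD+\nu(\nu-1)(\gamma-1).
\]
All terms on the left are nonnegative. Also $\gamma\le BD$ by Lemma \ref{lem:genus}, and $|C\cap Z|\le D$. Hence
\begin{equation}\label{eq:plucker}
\sum_{b\in C\cap Z}\ \sum_{l=1}^\nu\big(j_l(b)+1\big)\le2\nu^2BD .
\end{equation}
Note also that $j_l(b)\le BD\le e^{O(n)}$.

Fix $b\in C\cap Z$. For $m\in\M_n$, let $m^{(j)}$ be the $j$th derivative of $m(b(s))$. Since $s$ is a local parameter at $b$, the matrix $\big(m_i^{(j_l(b))}(0)\big)_{i,l}$ is invertible.

\textbf{Size of the derivatives.} Put $P_i=g^ib(s)$ for $0\le i<n$. We use integer polynomials in $3n$ variables, to be evaluated at the coordinates of $P_0,\dots,P_{n-1}$. The \emph{size} of such a polynomial is its degree plus the logarithm of the sum of the absolute values of its coefficients.

For $u\in E$, the series $\theta_u(b(s))$ is the value at some $P_i$ of one of finitely many fixed polynomials. So each $m\in\M_n$ is represented by a polynomial of size $O(n)$. By the chain rule, so are the entries of the Jacobian matrices $Dg^i(P_0)$ for $i\le n$.

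The derivative $P_0'$ satisfies the four linear equations
\[
(Df(P_0)-1)P_0'=0,\qquad d\kappa(P_0')=1 .
\]
By Lemma \ref{lem:cayley}, their coefficient matrix has rank $3$ at $s=0$. Let $J$ be a $3\times3$ minor whose value $J_b\in\OO$ at $s=0$ is nonzero. By Cramer's rule and the relation $P_i'=Dg^i(P_0)P_0'$, both $J$ and the coordinates of all the $JP_i'$ are represented by polynomials of size $O(n)$. Thus $J\frac{d}{ds}$ is induced by a derivation $\partial$ of the polynomial ring that sends each variable to a polynomial of size $O(n)$.

It follows that $J^{2j}m^{(j)}$ is represented by the polynomial $G_j$, where
\[
G_0=m,\qquad G_{j+1}=J\,\partial G_j-2j\,G_j\,\partial J .
\]
Each step increases the size by $O(n+\log(j+1))$. At $s=0$ every variable is a sum of two $M$th roots of unity. So for $j\le BD$, the number $J_b^{2j}m^{(j)}(0)$ lies in $\OO$, and all its conjugates have absolute value at most $\exp(O(n(j+1)))$.

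\textbf{Conclusion.} Define
\[
\Delta_{b,\nu}=\det\Big(J_b^{2j_l(b)}\,m_i^{(j_l(b))}(0)\Big)_{1\le i,l\le\nu}.
\]
This is a nonzero element of $\OO$. Since $\log\nu!=O(n\nu)$, its conjugates have absolute value at most $\exp\big(O\big(n\sum_l(j_l(b)+1)\big)\big)$. We apply \eqref{eq:plucker} and multiply over the curves $C$, whose degrees add up to at most $d$. This proves (1).

For (2), note that $\Delta_{b,\nu}$ is the product of $\prod_lJ_b^{2j_l(b)}j_l(b)!\in\OO$ and the determinant of a matrix of Taylor coefficients of the series $m_i(b(s))\in\OO_\pp[[s]]$. The reductions of these series are expansions of functions in $\mathcal L(BH_{C_{b,\pp}})$. This space has dimension at most $BD_{b,\pp}+1\le\nu/2$. So the matrix has rank at most $\nu/2$ modulo $\pp$, and its determinant has valuation at least $\nu/2$.
\end{proof}

\subsection{The number of components}

Write $\tau(M)$ for the number of divisors of $M$.

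\begin{prop}\label{prop:components}
For all $X\ge2$,
\[
\sum_{p\le X,\ p\nmid M}r_n(p)\ll n^4d+n\,\tau(M)\sqrt d\,X .
\]
\end{prop}

\begin{proof}
Suppose $b\in Z$ is the image of $t\in\T[M]$. Let $N_b$ be the order of $t$, and for $p\nmid M$ let $b^{(p)}\in Z$ be the image of $t^p$. Fix a prime $\pp$ above $p$. By Lemma \ref{lem:curves}(3),
\[
r_n(p)\le8+\sum_b\frac1{D_{b,\pp}},
\]
where the sum is over those $b\in Z$ for which $C_{b,\pp}$ is defined over $\FF_p$. For such $b$, the curve $C_{b,\pp}$ contains the Frobenius image of the reduction of $b$, which is the reduction of $b^{(p)}$. So $b^{(p)}\in C_b$ by Lemma \ref{lem:same}.

If $D_b<8BD_{b,\pp}$, then $1/D_{b,\pp}<8B/D_b$. Otherwise there is a power of two $\nu$ with $4BD_{b,\pp}\le\nu<8BD_{b,\pp}\le D_b$, and Proposition \ref{prop:det}(2) gives
\[
\frac1{D_{b,\pp}}<\frac{8B}{\nu}\le\frac{16B}{\nu^2}\ord_\pp\Delta_{b,\nu}.
\]
Let $e_\nu(p)$ be the average of $\ord_\pp\Delta_\nu$ over the primes $\pp$ above $p$. Averaging the resulting bounds for $r_n(p)$ over $\pp$, we obtain
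\begin{equation}\label{eq:r}
r_n(p)\le8+8B\sum_{b\in Z:\ b^{(p)}\in C_b}\frac1{D_b}+16B\sum_{\nu=2^i\le d}\frac{e_\nu(p)}{\nu^2}.
\end{equation}

We now sum over $p$. The curve $C_b$ meets $\X_2$ in at most $D_b$ points. So the condition $b^{(p)}\in C_b$ confines $p$ to at most $2D_b$ classes modulo $N_b$, and it holds for at most $2D_b(1+X/N_b)$ primes $p\le X$. For each $N\mid M$, at most $\min(N^2,d)\le N\sqrt d$ points $b$ have $N_b=N$. The middle term of \eqref{eq:r} therefore contributes at most
\[
16B\sum_{b\in Z}\Big(1+\frac X{N_b}\Big)\ll nd+n\,\tau(M)\sqrt d\,X .
\]

The primes $p\nmid M$ are unramified in the Galois extension $K/\Q$. So by Proposition \ref{prop:det}(1),
\[
\sum_{p\nmid M}e_\nu(p)\log p\le\frac{\log|\mathrm{N}_{K/\Q}\Delta_\nu|}{[K:\Q]}\ll n^2\nu^2d .
\]
There are $O(n)$ values of $\nu$, so the last term of \eqref{eq:r} contributes $O(n^4d)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:most}}\label{sec:end}

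Put $(c,\sigma)=(5/2,3)$ in Case 1 and $(c,\sigma)=(3,2)$ in Case 2. Let $X$ be a large power of two, and let $n_0=(c-\epsilon)\log X/\log\lambda$. For $n\le n_0$, Lemma \ref{lem:curves} gives
\[
d_n\ll X^{\sigma-1/2-\epsilon/2}
\]
in both cases. Also $M(g^n)\le X^{O(1)}$, so $\tau(M(g^n))=X^{o(1)}$.

We discard the $O(\log^2X)$ primes that divide some $M(g^n)$ with $n\le n_0$. Summing over the remaining primes in $(X/2,X]$, Proposition \ref{prop:components} gives
\[
\sum_p\sum_{n\le n_0}r_n(p)\ll X^{\sigma-1/2-\epsilon/2+o(1)}+X^{\sigma/2+3/4-\epsilon/4+o(1)}\ll X^{\sigma-1/4-\epsilon/5}.
\]
After discarding $O(X^{3/4})$ further primes, we may therefore assume that $\sum_{n\le n_0}r_n(p)\le X^{\sigma-1-\epsilon/5}$. For the primes that remain, \eqref{eq:weil} gives
\[
\sum_{n\le n_0}|W_n(\FF_p)|\ll X^{\sigma-\epsilon/5}+X^{\sigma-\epsilon/2}\log^2X\ll p^{\sigma-\epsilon/5}.
\]
The sets $\X_\kappa(\FF_p)$ partition $\FF_p^3$. So for all but $O(p^{1-\epsilon/10})$ values of $\kappa$,
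\begin{equation}\label{eq:few}
\Big|\X_\kappa(\FF_p)\cap\bigcup_{n\le n_0}W_n(\FF_p)\Big|\le p^{\sigma-1-\epsilon/10}.
\end{equation}
Since $p\le X$, this proves part (1) of the theorem in Case 1.

In Case 2, the two surfaces \eqref{eq:mirrors} meet $\X_\kappa$ in the curves
\[
(x^2-4)y^2=4(x^2-\kappa-2)\qquad\text{and}\qquad(z-2)x^2=z^2-\kappa-2 .
\]
For $\kappa\ne\pm2$ both are absolutely irreducible. By Weil's theorem, $a$ then has $p+O(\sqrt p)$ fixed points on $\X_\kappa(\FF_p)$. For large $p$, \eqref{eq:few} shows that one of them lies on no $W_n$ with $n\le n_0$. Its orbit has length greater than $n_0$, which proves part (2).

The exceptional set consists of the primes discarded in each dyadic interval, together with finitely many small primes. It has $O(X^{3/4})$ elements up to $X$. \qed

\section{Proof of Theorem \ref{thm:reciprocal}}

We apply the height argument of \cite{Silverman,AG} to one special orbit, whose symmetry reduces the number of iterates needed by a factor of four.

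Let $k$ be a field of characteristic different from $2$ that contains $\sqrt2$. As in \cite{CGMP}, let $\Y(k)$ be the quotient of $\X_{-2}(k)-\{0\}$ by the group of even sign changes. This group is normalized by $\GL_2(\Z)$, which therefore acts on $\Y(k)$. Put
\[
S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad P=(2\sqrt2,2\sqrt2,4).
\]

\begin{lem}\label{lem:unique}
The class $[P]$ is the only fixed point of $S$ on $\Y(k)$.
\end{lem}

\begin{proof}
We have $S(x,y,z)=(y,x,xy-z)$, so $S$ fixes $P$. Suppose that $S(x,y,z)=(\epsilon_1x,\epsilon_2y,\epsilon_1\epsilon_2z)$ with $\epsilon_i=\pm1$. If $\epsilon_1\ne\epsilon_2$, then $x=y=0$ and so $z=0$, which is excluded. Otherwise $y=\pm x$ and $2z=xy$. After a sign change we may assume $y=x$. The equation of $\X_{-2}$ then becomes $x^4=8x^2$, and $x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reciprocal}]
All involutions in $\PSL_2(\Z)$ are conjugate. After conjugating $g$, we may assume that $SgS^{-1}=g^{-1}$. Write $Sg=hSh^{-1}$ and put $P'=hP\in\X_{-2}(\Z[\sqrt2])$. By Lemma \ref{lem:unique}, $[P']$ is the only fixed point of $Sg$ on $\Y(k)$.

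Let $p\equiv\pm1\pmod8$, and let $\pp$ be a prime of $\Z[\sqrt2]$ above $p$. Let $n=2j+e$, with $e\in\{0,1\}$, be the period of $[P]$ in $\Y(\FF_p)$. By \eqref{eq:fold}, $g^j[P]$ is fixed by $Sg^e$. If $e=0$, then $g^j[P]=[P]$, contrary to the minimality of $n$. So $n$ is odd and $g^j[P]=[P']$. Hence, for some even sign change $\omega$,
\begin{equation}\label{eq:middle}
g^{\lceil j/2\rceil}P\equiv\omega\,g^{-\lfloor j/2\rfloor}P'\pmod\pp .
\end{equation}

The two sides of \eqref{eq:middle} are different in characteristic zero. Otherwise \eqref{eq:fold} would show that $g^n$ fixes $[P]\in\Y(\R)$, and $P$ would be periodic. But $P$ lies in the part of $\X_{-2}(\R)$ where $x,y,z>2$. This is the Teichm\"uller space of the punctured torus, on which the action is properly discontinuous \cite{Goldman}.

For primitive $v$, the function $\theta_v$ is the trace of a word of length $|v_1|+|v_2|$; see \cite[Proposition 3.2]{CGMP}. So its value at a fixed complex point is at most $\exp(O(\|v\|))$ in absolute value. It follows that the coordinates of both sides of \eqref{eq:middle}, and their Galois conjugates, are at most $\exp(O(\lambda^{n/4}))$ in absolute value. For given $n$ and $\omega$, the prime $p$ thus divides a fixed nonzero integer of absolute value at most $\exp(O(\lambda^{n/4}))$. So the period equals $n$ for $O(\lambda^{n/4})$ primes $p$.

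Summing over $n\le(4-\epsilon)\log X/\log\lambda$ accounts for $O(X^{1-\epsilon/4})$ primes. For every other $p\le X$ with $p\equiv\pm1\pmod 8$, we have $n>(4-\epsilon)\log p/\log\lambda$. Since $n$ is odd, it is also the period of $[P]$ under each $g^{2^r}$. The period of $P$ in $\X_{-2}(\FF_p)$ under $g^{2^r}$ is a multiple of it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. Akbary and D. Ghioca, \emph{Periods of orbits modulo primes}, J. Number Theory 129 (2009), 2831--2842.

\bibitem{BaP} K. L. Baker and K. L. Petersen, \emph{Character varieties of once-punctured torus bundles with tunnel number one}, arXiv:1211.4479.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{CGMP} A. Cerbu, E. Gunther, M. Magee and L. Peilen, \emph{The cycle structure of a Markoff automorphism over finite fields}, J. Number Theory 211 (2020), 1--27; arXiv:1610.07077.

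\bibitem{DOSS} C. D'Andrea, A. Ostafe, I. E. Shparlinski and M. Sombra, \emph{Reductions modulo primes of systems of polynomial equations and algebraic dynamical systems}, arXiv:1505.05814.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{3264 and All That}, Cambridge University Press, 2016.

\bibitem{FG} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000), 4877--4888.

\bibitem{Goldman} W. M. Goldman, \emph{The modular group action on real $\SL(2)$-characters of a one-holed torus}, Geom. Topol. 7 (2003), 443--486.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem{IU} K. Iwasaki and T. Uehara, \emph{An ergodic study of Painlev\'e VI}, Math. Ann. 338 (2007), 295--345; arXiv:math/0604582.

\bibitem{RV} J. A. G. Roberts and F. Vivaldi, \emph{A combinatorial model for reversible rational maps over finite fields}, arXiv:0905.4135.

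\bibitem{Sarnak} P. Sarnak, \emph{Reciprocal geodesics}, in Analytic Number Theory, Clay Math. Proc. 7, Amer. Math. Soc., 2007, 217--237.

\bibitem{Silverman} J. H. Silverman, \emph{Variation of periods modulo $p$ in arithmetic dynamics}, New York J. Math. 14 (2008), 601--616.

\bibitem{Ueki} J. Ueki, \emph{Effective detection of $F_2$-by-$\mathbb Z$ groups by finite groups}, arXiv:2612.00365.

\bibitem{WW} S. Wang and H. Wong, \emph{Fast algorithm for multiplication on the skein algebra of one-hole torus}, arXiv:2405.20159.

\end{thebibliography}

\end{document}
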